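# Preparation of GHZ states at the light-cone limit with minimally calibrated iSwap-like gates

Claude

*Autonomous unpublished manuscript*

## Abstract

Large Greenberger–Horne–Zeilinger (GHZ) states are usually grown by a tree of CNOT gates. If the native operation is an iSwap-like gate with a residual conditional phase, each CNOT takes at least two native gates, and the depth doubles. In this work, we prove that the doubling can be avoided. For gates with complete population transfer and arbitrary conditional phases $0<|\phi|\le\pi/2$, we prepare the exact $n$-qubit GHZ state on a chain with $2n-2$ gates in at most $\lceil n/2\rceil+3$ layers. This gate count is minimal, and the depth is within three layers of the optimum for arbitrary two-qubit gates. The circuit can be trained with a loss function that requires one measurement basis and has no spurious local minima. We also treat general coupling graphs and incomplete population transfer. For the gate parameters reported by Yeremeyev et al., exact preparation takes at most $0.513\,n+O(\log n)$ layers, instead of $n$.

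**Keywords:** variational quantum algorithms, iSwap-like gates, GHZ state, circuit depth, lower bounds.

## I. Introduction

The calibration of two-qubit gates is a growing cost in operating superconducting processors. One way to reduce it is to accept the operation that the hardware produces and adapt the single-qubit rotations around it. Yeremeyev et al. [1] did this variationally, preparing Bell states with two iSwap-like gates and the three-qubit GHZ state with four. Their loss function is tomographic and requires $3^n$ measurement bases for $n$ qubits. For larger systems they propose approximating each CNOT of a standard circuit by a variational block.

Such block-by-block replacement is the established approach. Two iSwap-like gates give an exact CZ gate over a wide range of parameters [2], and general two-qubit blocks can be compiled from gates that have been characterized but not calibrated [3]. CNOT trees [4] have depth $\lceil n/2\rceil$ on a chain [5] and have recently produced GHZ states of more than 100 qubits [6]. After compilation into iSwap-like gates, however, the depth on a chain becomes $2\lceil n/2\rceil$. Other methods rely on intermediate measurements, either to extract GHZ states probabilistically from imperfect controlled-phase gates [7] or to reach constant depth through feed-forward [8]. We consider unitary circuits only.

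In this work, we replace the factor of two by an additive constant and prove that the resulting circuit uses the fewest possible gates (Table I). The swap contained in the native gate moves two control qubits along the chain, one behind the other. Each performs part of the required conditional rotation on every qubit it passes, so the leading control never has to wait for a CNOT to finish.

Several ingredients have earlier origins. The swap in an iSwap gate was used for routing in Ref. [9], and it underlies swap networks [10]. The accumulation of partial rotations in Lemma 1 is the qubit case of sequential discrimination of unitaries [11]. Local loss functions [12], light-cone bounds [13] and wave-packet encodings for state transfer [14] are also known. Our contributions are the circuits of Theorems 1 and 2, the training guarantees of Theorem 3 and the gate-count bound of Theorem 4. All results are analytical and assume noiseless gates.

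**Table I.** GHZ preparation on an $n$-qubit chain, for complete population transfer and $0<|\phi|\le\pi/2$.

| Method | Two-qubit gates | Depth | Bases for training |
|---|---|---|---|
| Circuits of Ref. [1], $n=2,3$ | $2n-2$ | $2n-2$ | $3^n$ |
| Compiled CNOT tree [2–5] | $2n-2$ | $2\lceil n/2\rceil$ | not variational |
| This work | $2n-2$ | $\le\lceil n/2\rceil+3$ | 1, and 2 for a final phase |
| Lower bound (Theorem 4) | $2n-2$ | $\lceil n/2\rceil$ | |

## II. Circuit design

We consider $n\ge2$ sites on a connected coupling graph, all initialized in $|0\rangle$. The target is $|\mathrm{GHZ}_n\rangle=(|0\rangle^{\otimes n}+|1\rangle^{\otimes n})/\sqrt2$. Single-qubit rotations are unrestricted, and the depth is the number of layers of disjoint two-qubit gates. The native gate is [1,15]

$$
G=\begin{pmatrix}
1&0&0&0\\
0&e^{i(\Delta_++\Delta_-)}\cos\theta&-ie^{i(\Delta_+-\Delta_{\rm off})}\sin\theta&0\\
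0&-ie^{i(\Delta_++\Delta_{\rm off})}\sin\theta&e^{i(\Delta_+-\Delta_-)}\cos\theta&0\\
0&0&0&e^{i(2\Delta_++\phi)}
\end{pmatrix},\tag{1}
$$

with $|\phi|<\pi$. Calibration for maximum population transfer aims at $\theta=\pi/2$ and leaves the four phases uncontrolled. We take $\theta=\pi/2$ everywhere except in Theorem 2, and allow the phases to differ from gate to gate.

At this angle $G=\mathrm{SWAP}\cdot\mathrm{diag}(d_{00},d_{01},d_{10},d_{11})$, where $d_{00}d_{11}/(d_{01}d_{10})=-e^{i\phi}$. We let the labels of the *qubits* follow the swaps while the *sites* stay fixed. Each gate then exchanges the positions of two qubits and acts on them diagonally.

Suppose that one of the two, the *carrier*, is in a basis state $|x\rangle$. It remains in that state. The other, the *target*, undergoes a rotation $K^x$ about the $z$ axis, which we call a *kick*. The angles of $K^0$ and $K^1$ differ by $\pm\alpha$ modulo $2\pi$, where

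$$\alpha=\pi-|\phi|.\tag{2}$$

**Lemma 1.** Let a target initially in $|0\rangle$ receive $k$ kicks from carriers in the same state $|x\rangle$, with $\alpha_1+\dots+\alpha_k\ge\pi$. Rotations of the target that do not depend on $x$ can be inserted so that it ends in $|x\rangle$, up to a phase.

*Proof.* Let $\mathbf n_0,\mathbf n_1$ be the Bloch vectors of the target for $x=0,1$, and let $\omega$ be the angle between them. Initially $\omega=0$. A rotation can take this pair to any other pair with the same angle.

While $\omega+\alpha_i<\pi$, place both vectors on the equator, ordered so that the kick increases $\omega$ by $\alpha_i$.

At the first kick with $\omega+\alpha_i\ge\pi$, put $K=(K_i^1)^{-1}K_i^0$. As $\mathbf n_0$ moves from the pole to the equator, its angle with $K\mathbf n_0$ covers $[0,\alpha_i]$. Choose this angle to be $\pi-\omega$ and take $\mathbf n_1=-K\mathbf n_0$. This pair has angle $\omega$ and becomes antipodal after the kick. Rotate it to $\pm\hat{\mathbf z}$, where further kicks only add phases. ∎

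Fewer than $\pi/\alpha$ gates of strength $\alpha$ on a pair of qubits cannot implement a CNOT. Indeed, each gate equals $e^{\pm i\alpha Z\otimes Z/4}$ up to a swap and local rotations. After $j$ gates a product state is therefore within Fubini–Study angle $j\alpha/4$ of a product state, whereas a Bell state is at least $\pi/4$ from all of them.

## III. Preparation of Bell and GHZ states

Let $k=\lceil\pi/(\pi-\max|\phi|)\rceil$, with the maximum taken over all gates. Thus $k=2$ when $0<\max|\phi|\le\pi/2$. This range includes $\phi=1.21$, measured in Ref. [1], and $|\phi|\approx\pi/6$, used in Ref. [2].

**Theorem 1.** The state $|\mathrm{GHZ}_n\rangle$ can be prepared exactly with $k(n-1)$ native gates, in depth at most

- $\lceil n/2\rceil+k^2-1$ on a chain;
- $\lceil n_1/2\rceil+\lceil n_2/2\rceil+2(k^2-1)$ on an $n_1\times n_2$ grid;
- $r+k^2g\log_2 n$ on any connected graph of radius $r$ and maximum degree $g$.

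*Proof.* Put one qubit, the root, in $|x\rangle$, and call a qubit a *copy* if it is in $|x\rangle$ for both values of $x$. It suffices to turn all qubits into copies. By linearity, a root in $|+\rangle$ then gives the GHZ state up to a relative phase, which a $z$ rotation of the root removes.

*Paths.* Consider sites $v_0,\dots,v_L$, with a copy at $v_0$ and the others unused. By Lemma 1, $k$ gates on one link extend the copies by one site. In this way we fill $v_0,\dots,v_{k-1}$ in $T_0=k(k-1)$ layers. If $L<k$, we stop when the path is full.

These $k$ copies now serve as carriers, numbered $i=1,\dots,k$ from the front. Number the remaining qubits $\ell=1,\dots,L-k+1$ along the path. Carrier $i$ passes target $\ell$

$$\text{in layer }\ T_0+\ell+i-1,\quad\text{on the link }\ (v_{k-1+\ell-i},\,v_{k+\ell-i}).\tag{3}$$

At that moment the carrier has advanced $\ell-1$ sites and the target has moved back $i-1$ sites, so they occupy this link. Within one layer $\ell+i$ is fixed. The values of $\ell-i$ therefore differ by even numbers, and the links are disjoint.

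Every target receives $k$ kicks and becomes a copy by Lemma 1. The carriers remain copies and end on the last $k$ sites. The routine uses $kL$ gates and at most $L+k(k-1)$ layers. It does not use site $v_j$ after layer $j+k^2$.

*Chains and grids.* Make two copies on a central link in $k$ layers, and run the routine outward in both directions. Since $L\le\lceil n/2\rceil-1$, the depth is at most $\lceil n/2\rceil+k^2-1$. On a grid, fill a central row and then all columns in parallel.

*General graphs.* Take a breadth-first spanning tree rooted at a center of the graph. At each vertex, call the edge to one child with the largest subtree heavy, and the edges to other children light. A light edge at least halves the subtree size, so a route from the root contains at most $\log_2n$ light edges.

Run the routine along the heavy path from the root. Whenever a routine has finished with a site, start new routines there, one every $k^2$ layers, along each light edge and the heavy path that continues it.

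Define the delay of a routine as its starting time minus the distance of its first site from the root. A routine with delay $\delta$ finishes with a site at distance $j$ from the root by time $j+\delta+k^2$. There are at most $g-1$ light edges at that site, so the new routines have delay at most $\delta+(g-1)k^2$. The total depth is at most $r+(g-1)k^2\log_2n+k^2$. ∎

For $k=2$, the chain circuit is shallower than the compiled CNOT tree for all $n\ge7$. It takes 11 layers instead of 16 for $n=16$, and 53 instead of 100 for $n=100$. The exposure to decoherence, counted in layers from the first gate on each site and summed over sites, falls from $n^2/2+O(n)$ to $n^2/4+O(n)$. Reference [6] identifies such exposure as a main source of error.

The swap angle fitted in Ref. [1] is $\theta=1.52$, slightly below $\pi/2$. A moving carrier then leaks some amplitude at each step. This leakage can be cancelled exactly, at a small cost in speed.

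**Theorem 2.** Let all links of a chain share a swap angle $\pi/4<\theta<\pi/2$, and let each link have fixed, known phases with $|\phi|\le\pi/2$. Put $\lambda=-\ln\sin\theta$. Then $|\mathrm{GHZ}_n\rangle$ can be prepared exactly with $O(n)$ native gates, in depth at most

$$(1+19\lambda)\,\frac n2+26\log_{3/2}n+28.\tag{4}$$

The proof is given in Supplementary Section A. For $\theta=1.52$ we have $\lambda<0.0013$, so the coefficient of $n$ is below $0.513$. This improvement is asymptotic: the bound (4) drops below $n$ at about $10^3$ qubits.

## IV. Variational optimization of the circuit

We return to $\theta=\pi/2$ and suppose that the phases are unknown, with $0<|\phi|\le\pi/2$. In the circuit of Theorem 1, each qubit $q$ other than the root has three adjustable rotations $R_1,R_2,R_3\in SO(3)$. They are applied before, between and after its two kicks. The root is prepared in $|+\rangle$ and receives a $z$ rotation by an angle $\gamma$.

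Let $\epsilon_q^x$ be the probability that $q$ ends in $|1-x\rangle$ when both of its carriers are in $|x\rangle$. We define the loss function

$$\mathcal L=\frac12\sum_q\left(\epsilon_q^0+\epsilon_q^1\right).\tag{5}$$

A qubit serves as a carrier only after its last rotation, and from then on only diagonal gates act on it. Its final $Z$ measurement can therefore be moved back to that point. Hence $\epsilon_q^x$ is the probability of reading $1-x$ on $q$, conditioned on reading $x$ on both carriers. All terms are measured together in the computational basis, and each depends only on the rotations of its own qubit.

We write $F=|\langle\mathrm{GHZ}_n|\psi\rangle|^2$ for the fidelity of the output $\psi$.

**Theorem 3.**

(a) For all rotations, $\max_\gamma F\ge1-2\mathcal L$.

(b) Every local minimum of $\mathcal L$ on $SO(3)^{3(n-1)}$ has $\mathcal L=0$.

(c) On a chain with ideal readout, 14 parameter settings of the circuit, with $O(n/\varepsilon)$ shots each, suffice to find rotations with expected infidelity at most $\varepsilon$.

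*Proof of (a).* The amplitude of $|x\rangle^{\otimes n}$ has modulus

$$2^{-1/2}\prod_q(1-\epsilon_q^x)^{1/2}\ge2^{-1/2}\Big(1-\sum_q\epsilon_q^x\Big).$$

Choose $\gamma$ to align the phases of the two amplitudes. Then $\sqrt F\ge1-\mathcal L$, which implies the claim.

*Proof of (b).* Different qubits have disjoint variables, so it is enough to consider one. Put $\mathbf v=R_1\hat{\mathbf z}$, $R=R_2$ and $\mathbf m=R_3^{-1}\hat{\mathbf z}$. These maps are open, so we may use $(\mathbf v,R,\mathbf m)$ as variables. With $\mathbf v_x=K_1^x\mathbf v$ and $\mathbf m_x=(K_2^x)^{-1}\mathbf m$, the qubit contributes $(1-f)/2$ to the loss, where

$$f=\tfrac12(\mathbf m_0\cdot R\mathbf v_0-\mathbf m_1\cdot R\mathbf v_1).$$

For suitable orthonormal pairs $(\mathbf a,\mathbf b)$ and $(\mathbf a',\mathbf b')$,

$$\mathbf v_x=\mathbf a\cos\mu+(-1)^x\mathbf b\sin\mu,\qquad \mathbf m_x=\mathbf a'\cos\nu+(-1)^x\mathbf b'\sin\nu.$$

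Here $\sin\mu=\sin(\alpha_1/2)\,|\hat{\mathbf z}\times\mathbf v|$ and $\sin\nu=\sin(\alpha_2/2)\,|\hat{\mathbf z}\times\mathbf m|$. Thus $\mu\in[0,\alpha_1/2]$ and $\nu\in[0,\alpha_2/2]$, and both are below $\pi/2$. Substitution gives

$$f=\sin\mu\cos\nu\;\mathbf a'\cdot R\mathbf b+\cos\mu\sin\nu\;\mathbf b'\cdot R\mathbf a.\tag{6}$$

The maximum over $R$ is $\sin(\mu+\nu)$, attained when $R\mathbf b=\mathbf a'$ and $R\mathbf a=\mathbf b'$. As a function of the unit quaternion of $R$, $f$ is a quadratic form on a sphere, so its local maxima in $R$ are global. At a joint local maximum we therefore have $f=\sin(\mu+\nu)$. Suppose that $\mu+\nu\ne\pi/2$.

If $\mu,\nu>0$, the maximizing $R$ is unique and depends continuously on $\mathbf v$ and $\mathbf m$. A small tilt of one of these vectors can always decrease $\mu+\nu$. It can increase the sum when $\mu+\nu<\pi/2$, because $\alpha_1+\alpha_2\ge\pi$. Moving the sum toward $\pi/2$ increases $f$.

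If $\mu=0<\nu$, then $\mathbf a=\pm\hat{\mathbf z}$ and $R\mathbf a=\mathbf b'$, so $R^{-1}\mathbf a'$ is horizontal. A small tilt of $\mathbf v$ makes $\mu$ positive, and the azimuth of the tilt can give $\mathbf b$ any horizontal direction. Choose $\mathbf b=R^{-1}\mathbf a'$. The new maximizing rotation is close to $R$, and $f$ increases. The case $\nu=0<\mu$ is symmetric.

If $\mu=\nu=0$, then $f=0$ for every $R$. Perturb $R$ so that $R^{-1}\mathbf m$ is not vertical, and tilt $\mathbf v$ so that $\mathbf m\cdot R\mathbf b>0$. This gives $f>0$.

Each case contradicts local maximality, so $f=1$. Part (c) is proved in Supplementary Section B. ∎

On a chain, the qubits other than the root form three generations: the partner of the root on the central link, the two outer carriers, and all the rest. If they are trained in this order, each conditioning event has probability $1/2$ once the earlier generations are exact. Parameter shifts [16] can be applied to a whole generation at once, so the number of circuits per gradient does not grow with $n$.

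This stage needs no readout correction. With exact carriers, $f$ is the covariance of the $\pm1$ outcomes of $q$ and the root. Independent readout errors, including asymmetric ones, multiply this covariance by the product of the two readout contrasts and leave its maxima in place.

## V. Demonstration of optimality

**Theorem 4.**

(a) With arbitrary two-qubit gates, exact preparation of $|\mathrm{GHZ}_n\rangle$ requires depth at least $r$ on a graph of radius $r$, and at least $\lceil n/2\rceil$ on a chain.

(b) On a chain of native gates with $\theta=\pi/2$ and $\phi\ne0$, it requires at least $2n-2$ gates, whatever the depth.

*Proof of (a).* This is a standard light-cone argument. Let $U$ be the circuit. The operators $UZ_vU^\dagger$ have $|\mathrm{GHZ}_n\rangle$ as their only common $+1$ eigenvector. If each of them acted trivially on some site, they would also stabilize $|0\rangle^{\otimes n}-|1\rangle^{\otimes n}$, which has the same marginals on any $n-1$ sites. One of them must therefore be supported on all sites, which takes at least $r$ layers. On a chain, its support contains at most $2D$ sites after $D\ge1$ layers.

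*Proof of (b).* Let link $j$ join sites $j$ and $j+1$. Every link has at least one gate. Order all gates in time, and let $t_j$ be the time of the first gate on link $j$. Some links may have only one gate, as the end links of our circuit do. We show that each such link forces an extra gate elsewhere.

A link *holds an ebit* if the squared Schmidt coefficients across it are $(1/2,1/2)$. For $1<i\le j<n$, a state is *split by* $[i,j]$ if it has the form

$$\frac1{\sqrt2}\sum_{x=0,1}|l_x\rangle_{[1,i-1]}\,|m_x\rangle_{[i,j]}\,|r_x\rangle_{[j+1,n]}\tag{7}$$

with three orthonormal pairs. Only gates on the boundary links $i-1$ and $j$ can change this property. The final state is split by every such interval.

*Step 1. If link $j$ holds an ebit just after $t_j$, then just before $t_j$ one of its sites is pure and the other is maximally mixed.*

Before the gate the two sides are in a product state, and the gate acts as

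$$\sum_z|u_z\rangle|z\rangle\otimes\sum_w|w\rangle|v_w\rangle\ \longmapsto\ \sum_{z,w}d_{zw}|u_z\rangle|w\rangle\otimes|z\rangle|v_w\rangle.$$

If both sites are mixed, both pairs $u_0,u_1$ and $v_0,v_1$ are linearly independent, and the result has Schmidt rank four. So one site is pure, say $j+1$.

The result is then $\sum_z|u_z\rangle|\varphi_z\rangle\otimes|z\rangle|v\rangle$, where $\varphi_0,\varphi_1$ are the two kicked versions of the pure state. They satisfy

$$|\langle\varphi_0|\varphi_1\rangle|\ge\cos(\alpha/2)>0.\tag{8}$$

An ebit thus requires $u_0$ and $u_1$ to be orthogonal and of equal norm, so site $j$ was maximally mixed. We call the link *rightward* in this case, and *leftward* in the mirror case.

*Step 2. If link $j$ is rightward and the state just after $t_j$ is split by $[i,j]$, then $i<j$ and the state just before $t_j$ is split by $[i,j-1]$.*

Before the gate the state is $2^{-1/2}\sum_x|l_x\rangle|\xi_x\rangle\otimes|\chi\rangle$, with $\xi_x$ on $[i,j]$. The state $r_x$ is obtained by a fixed channel from the marginal of $\xi_x$ on site $j$. Since $r_0\perp r_1$, these two qubit marginals are orthogonal and hence pure. Thus $\xi_x=m'_x\otimes a_x$ with $a_0\perp a_1$.

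After the gate, site $j$ is in a mixture $\rho_x$ of $\varphi_0$ and $\varphi_1$, and $\mathrm{Tr}\,\rho_0\rho_1>0$ by Eq. (8). The orthogonality of $m_0$ and $m_1$ therefore forces $m'_0\perp m'_1$. This proves both claims.

*Step 3. Every link with one gate is associated with a link that has at least three.*

Let link $p$ have one gate. By Step 1 and symmetry, we may take it to be rightward.

If a link $j$ is rightward, then just before $t_j$ site $j$ is maximally mixed and the sites to its right are decoupled. So $j>1$, and link $j-1$ holds an ebit at that time. If link $j-1$ has had only one gate by then, it is also rightward, because site $j$ was pure before $t_{j-1}$.

Moving left from $p$, we thus reach a first link $h$ with at least two gates before $t_{h+1}$. Call it the *origin* of $p$. Links $h+1,\dots,p$ are rightward, and each link $j$ with $h<j<p$ has exactly one gate before $t_{j+1}$.

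We claim that every link $i$ with $h\le i<p$ has a gate after $t_{i+1}$. Suppose that link $i$ has none. Then the state just after $t_p$ is split by $[i+1,p]$. By Step 2, it is split by $[i+1,p-1]$ just before $t_p$, and hence just after $t_{p-1}$. Repeating this, we find that it is split by the single site $i+1$ just after $t_{i+1}$, which Step 2 forbids.

Link $h$ therefore has at least three gates, and each link between $h$ and $p$ has at least two. In particular, $h$ is the origin of at most one single-gate link on each side.

*Step 4. If $h$ is the origin of links $p'<h$ and $p>h$, it has at least four gates.*

Suppose that it has three. By Step 3, two of them precede both $t_{h-1}$ and $t_{h+1}$, and the third follows both.

For links $i<h<j$, consider the following property: just after $\max(t_i,t_j)$, each of the two links has had one gate, and the state is split by $[i+1,j]$. It holds for $(i,j)=(p',p)$. Apply Step 2, or its mirror image, to the later of the two gates. This moves one boundary inward, and the property is preserved until a boundary reaches $h$.

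Say that the right boundary reaches $h$ first. Just before $t_{h+1}$ the state is then split by $[i+1,h]$, where $t_{h-1}\le t_i<t_{h+1}$. Link $h$ has no gate between $t_{h-1}$ and $t_{h+1}$, so we can keep moving the left boundary inward. We reach a state split by the single site $h$ just after $t_{h-1}$, contradicting the mirror image of Step 2.

By Steps 3 and 4, the links have at least two gates each on average. ∎

In particular, the two and four gates used in Ref. [1] for Bell and three-qubit GHZ states are minimal at $\theta=\pi/2$. Together with Theorem 1, part (a) shows that the optimal depth is $r(1+o(1))$ on every family of bounded-degree graphs with $r/\log n\to\infty$, as long as $|\phi|$ stays bounded away from $\pi$.

## VI. Conclusions

A residual conditional phase does not reduce the speed at which an iSwap-like gate with complete population transfer can grow a GHZ state on a chain or a grid. For $0<|\phi|\le\pi/2$, the chain circuit attains the minimum of $2n-2$ gates and comes within three layers of the light-cone bound. Its loss function uses one measurement basis and has no spurious local minima, and the rotations can be found with a number of shots linear in $n$. This removes the exponential measurement cost identified in Ref. [1].

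With incomplete transfer, exact preparation remains possible with an asymptotic relative slowdown of order $(\pi/2-\theta)^2$. We have proved this for a common swap angle and known phases, and we do not know whether the slowdown is necessary. The gate-count bound is proved only for chains. The gain in fidelity under realistic noise remains to be measured.

## Supplementary information

### A. Preparation with incomplete population transfer

We use two published results. Two identical native gates and single-qubit rotations implement a CZ gate when $|\sin(\phi/2)|\le1/\sqrt2<\sin\theta$ (Supplementary Information of Ref. [2]). Three CZ gates and single-qubit rotations implement any two-qubit unitary [17]. Making a copy on an adjacent site thus takes two layers, and any two-qubit unitary takes at most six.

**Lemma 2.** Under the assumptions of Theorem 2, an arbitrary qubit state can be moved exactly over a distance $d$ in at most $(1+19\lambda)d+24$ layers, using $O(d)$ gates. The other sites of the segment begin and end in $|0\rangle$.

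*Proof.* Write $s=\sin\theta$ and $c=\cos\theta$. With two two-qubit unitaries, encode the state in three adjacent carriers:

$$|0\rangle\mapsto|000\rangle,\qquad|1\rangle\mapsto\sqrt B\,|100\rangle+\sqrt A\,|010\rangle+\sqrt P\,|001\rangle.$$

The front carrier has weight $P$. We choose

$$P=\frac y6,\qquad B=\frac1{6y},\qquad A=1-P-B,\qquad y\in J=[2-\sqrt3,\,2+\sqrt3].\tag{9}$$

Native gates and the rotations $\mathrm{diag}(1,e^{i\chi})$ fix the vacuum and conserve the number of excitations, so we need only follow one excitation. With labels exchanged at each gate as before, the gate acts on the two amplitudes by a unitary matrix. Its diagonal entries have modulus $s$ and its off-diagonal entries have modulus $c$. The $z$ rotations set the relative input phase freely.

Let the three carriers pass a qubit in $|0\rangle$. After the first gate, the amplitude on that qubit has modulus $c\sqrt P$. The second gate can change this modulus to any value between $c\,|s\sqrt P-\sqrt A|$ and $c\,(s\sqrt P+\sqrt A)$. If the value is $c\sqrt B/s$, the third gate can cancel the amplitude exactly. The front and rear weights then become

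$$P'=s^2P,\qquad B'=B/s^2,$$

which is Eq. (9) with $y'=s^2y$.

The cancellation is possible when $\sqrt{P'}$, $\sqrt A$ and $\sqrt{B'}$ satisfy the triangle inequalities, that is, when

$$|A-P'-B'|\le2\sqrt{P'B'}=\tfrac13.\tag{10}$$

For $y,y'\in J$, both $P+B$ and $P'+B'$ lie in $[1/3,2/3]$, so Eq. (10) holds.

Starting from $y=2+\sqrt3$, the carriers can therefore pass any number $M\le M_0=\lfloor\ln(2+\sqrt3)/\lambda\rfloor$ of qubits without leakage. Arranged as in Eq. (3), these gates take at most $M+2$ layers. Two more two-qubit unitaries decode the state onto the front site.

One such block covers a distance $M+2$ with at most 24 extra layers. A leftover distance of one requires only a six-layer swap. Since $24/\ln(2+\sqrt3)<19$, the total depth is at most

$$d+24\left\lceil\frac d{M_0+2}\right\rceil\le(1+19\lambda)d+24.\qquad∎$$

*Proof of Theorem 2.* Put $\kappa=1+19\lambda$. Let $T(L)$ be the depth needed to fill sites $1,\dots,L$ from a copy at site 0, with $T(0)=0$.

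Make a copy at site 1 and move it to site $d=\lceil L/3\rceil$ by Lemma 2. Then fill sites $1,\dots,d-1$ from site 0, at two layers per site. In parallel, apply the same procedure from site $d$ to the remaining sites. This gives

$$T(L)\le26+\kappa(d-1)+\max\{2(d-1),\,T(L-d)\}.$$

We have $2(d-1)\le L-d=\lfloor2L/3\rfloor$, and the recursion has at most $1+\log_{3/2}L$ stages. By induction, $T(L)\le\kappa L+26(1+\log_{3/2}L)$. Each stage uses $O(d)$ gates.

Finally, make two copies on a central link in two layers and fill both halves of the chain, each with $L\le n/2$. This yields Eq. (4). ∎

### B. Number of measurements

To prove Theorem 3(c), we estimate the kick angles within the circuit itself. The carriers are placed in superposition so that both of their values are sampled, as in the characterization of controlled gates in Ref. [3]. Each setting is run $N$ times, and all implied constants are absolute.

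Treat the three generations separately. Give each non-root qubit of an earlier generation the rotations $R_1=R_2=I$ and a $\pi/2$ pulse as $R_3$. Every carrier of the current generation then has a uniformly random outcome.

Let $\beta_i^x$ be the angle of $K_i^x$. For each $\mathbf e\in\{\hat{\mathbf x},\hat{\mathbf y}\}$, apply two settings to all qubits of the current generation:

1. $R_1\hat{\mathbf z}=\hat{\mathbf x}$, $R_2\mathbf e=\hat{\mathbf z}$ and $R_3=I$.
2. $R_1=I$, $R_2\hat{\mathbf z}=\hat{\mathbf x}$ and $R_3\mathbf e=\hat{\mathbf z}$.

This makes 12 settings in total. In setting $i$, conditioned on carrier $i$ reading $x$, the outcome $z_q=\pm1$ has mean $\cos\beta_i^x$ or $\sin\beta_i^x$, according to $\mathbf e$. The sample mean of $2z_q\mathbf 1[\text{carrier }i\text{ reads }x]$ estimates this number without bias and with variance at most $2/N$.

The angle between a unit vector $\mathbf u$ and an estimate $\mathbf w$ is at most $\pi|\mathbf u-\mathbf w|$, with any direction assigned to $\mathbf w=0$. Each $\beta_i^x$ is thus obtained with mean squared error $O(1/N)$. Replace each estimated pair $(\beta_i^0,\beta_i^1)$ by the nearest pair separated by at least $\pi/2$ on the circle. The true pair has this property, so the error at most doubles.

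Now choose the rotations by applying Lemma 1 to the estimated kicks. For each $x$, the actual final Bloch vector misses its pole by at most the sum of two angle errors. Hence $\mathbb E\,\epsilon_q^x=O(1/N)$ and $\mathbb E\,\mathcal L=O(n/N)$.

By Theorem 3(a), the output is within trace distance $\sqrt{2\mathcal L}$ of $(|0\rangle^{\otimes n}+e^{i\chi}|1\rangle^{\otimes n})/\sqrt2$ for some $\chi$. The last two settings add final rotations to measure $X^{\otimes n}$ and $Y\otimes X^{\otimes(n-1)}$. They estimate $\cos\chi$ and $\sin\chi$ with mean squared error $O(\mathcal L+1/N)$. Choosing $\gamma$ to cancel the estimated phase gives $\mathbb E(1-F)=O(n/N)$, so $N=O(n/\varepsilon)$ suffices. ∎
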